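\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\rd}{\mathrm{d}}
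\newcommand{\re}{\mathrm{e}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\near}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Optimal remainders for the magnetic ground energy]{Optimal remainders for the ground energy of the magnetic Laplacian in polyhedral and corner domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semiclassical limit, the first Neumann eigenvalue of the magnetic Laplacian in a corner domain is given at leading order by the lowest energy of the tangent model problems. For polyhedral domains in any dimension and Lipschitz magnetic fields, we prove that the remainder is $O(h^{4/3})$. This order is optimal on both sides: we construct a smooth field in a cube for which the remainder is negative and of size $h^{4/3}$. For general corner domains in dimension $n\ge3$ we prove the remainder $O(h^{1+1/(2n-1)})$ and show that it is optimal for every $n$. The estimates rest on a Lipschitz bound for the ground energy with respect to the magnetic potential, valid on any open set.
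\end{abstract}

\maketitle
\tableofcontents

\section{Introduction. Main results}

Let $\Omega$ be a bounded domain of $\R^n$, $n\ge2$, and let $h>0$. The magnetic Laplacian $(-ih\nabla+\bA)^2$ with Neumann boundary conditions is the operator associated with the quadratic form
\[
 q_h[\bA,\Omega](\psi)=\int_\Omega|(-ih\nabla+\bA)\psi|^2\,\rd\bx,\qquad \psi\in H^1(\Omega).
\]
We study its ground energy $\lambda_h(\bA,\Omega)$ as $h\to0$. The magnetic field is the antisymmetric matrix $\bB=(\partial_jA_k-\partial_kA_j)_{j,k}$, identified with $\curl\bA$ when $n=3$. Our only assumption on the potential is
\begin{equation}\label{eq:hyp}
 \bA\in\sC^1(\R^n,\R^n),\qquad \|\bB\|:=\|\bB\|_{W^{1,\infty}(\R^n)}<\infty .
\end{equation}
It covers the potentials of class $W^{2,\infty}(\overline\Omega)$, after extension to $\R^n$. The field is allowed to vanish.

\subsection{Asymptotic formulas with optimal remainders}
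A corner domain has a tangent cone $\Pi_\bx$ at each point $\bx\in\overline\Omega$. Let $E(\bB_\bx,\Pi_\bx)$ be the ground energy on this cone for $h=1$ and the constant field $\bB_\bx=\bB(\bx)$. We set
\[
 \Lambda(\bx)=E(\bB_\bx,\Pi_\bx),\qquad \sE(\bB,\Omega)=\inf_{\bx\in\overline\Omega}\Lambda(\bx).
\]
For polyhedral domains of $\R^3$ and non-vanishing fields, Bonnaillie-No\"el, Dauge and Popoff \cite{BDP13} proved
\begin{equation}\label{eq:BDP}
 -Ch^{5/4}\le\lambda_h(\bA,\Omega)-h\sE(\bB,\Omega)\le
 \begin{cases} Ch^{5/4}&\text{if }\bA\in W^{2,\infty},\\ Ch^{4/3}&\text{if }\bA\in W^{3,\infty}.\end{cases}
\end{equation}
In \cite{BDP16} they treated general corner domains of $\R^3$, with the exponents $11/10$ and $9/8$ in place of $5/4$ and $4/3$.

We determine the best exponent in both classes, in every dimension. It depends on the \emph{depth} $\nu$ of the domain (Definition \ref{def:depth}), which counts nested conical singularities. Polyhedral domains, with curved faces and edges allowed, have depth $0$, and so have $\sC^{1,1}$ domains. Every corner domain of $\R^n$ has depth at most $n-2$.

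\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$ be a bounded domain of depth at most $\nu$. There exist $C(\Omega)>0$ and $h_0(\Omega)>0$ such that, for every potential satisfying \eqref{eq:hyp} and every $h\in(0,h_0)$,
\[
 \big|\lambda_h(\bA,\Omega)-h\sE(\bB,\Omega)\big|\le C(\Omega)\,(1+\|\bB\|)\,h^{1+\frac1{2\nu+3}} .
\]
In particular the remainder is $O(h^{4/3})$ for polyhedral domains in any dimension, and $O(h^{6/5})$ for all corner domains of $\R^3$.
\end{theorem}

For a large field $B\,\bB$, with $B\to+\infty$ and $h=1$, the polyhedral case reads $\lambda_1(B\bA,\Omega)=B\,\sE(\bB,\Omega)+O(B^{2/3})$.

In a ball with a constant field, the remainder is positive and of exact order $h^{4/3}$ \cite{HM04}. Since the curvature of the boundary produces terms of order $h^{3/2}$, one could still hope for the lower bound $-Ch^{3/2}$. Part (a) of our second theorem rules this out, even in a cube.

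\begin{theorem}\label{th:opt}
In each of the following statements, $\bA$ is smooth, $\bB$ does not vanish on $\overline\Omega$, $c$ is a positive constant, and the inequality holds for all small enough $h$.
\begin{itemize}
\item[(a)] If $\Omega$ is a unit cube of $\R^3$, there exists $\bA$ such that
\[
 \lambda_h(\bA,\Omega)-h\sE(\bB,\Omega)\le-c\,h^{4/3}.
\]
\item[(b)] For each $\nu\ge1$ there exist a corner domain $\Omega\subset\R^{\nu+2}$ of depth $\nu$ and a potential $\bA$ such that
\[
 \lambda_h(\bA,\Omega)-h\sE(\bB,\Omega)\ge c\,h^{1+\frac1{2\nu+3}}.
\]
\end{itemize}
\end{theorem}

Thus the exponent of Theorem \ref{th:main} is optimal for every $\nu$, and for polyhedral domains each of the two inequalities is optimal. For $\nu\ge1$ our examples have a positive remainder, and we do not know whether the lower bound alone can be improved.

The proof of Theorem \ref{th:main} uses no spectral information on the model problems. Its main tool is Proposition \ref{prop:lip}: on any open set, adding a Lipschitz field $\ba$ to the potential moves the ground energy by at most $Ch\|\nabla\ba\|_\infty$. Freezing the magnetic field in a ball of radius $r$ therefore costs $hr$, where the Cauchy--Schwarz inequality gives $h^{1/2}r^2$. Together with the localization error $h^2r^{-2}$, this leads to $r=h^{1/3}$ and to the remainder $h^{4/3}$.

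\subsection{Contents of the paper}
Section \ref{sec:art} reviews earlier work. In Section \ref{sec:geo} we define the depth and compare small pieces of a domain with pieces of its tangent cones. Section \ref{sec:cont} contains the Lipschitz estimates for the ground energy. The upper and lower bounds of Theorem \ref{th:main} are proved in Sections \ref{sec:up} and \ref{sec:low}, and Theorem \ref{th:opt} in Section \ref{sec:opt}. Two technical lemmas are placed in the appendix.

\subsection{Notations}
The open ball of center $\bx$ and radius $r$ is $\cB(\bx,r)$. For a matrix $M$, $|M|$ is the operator norm and $|M|_2$ the Hilbert--Schmidt norm. For open sets $\cO,\cU\subset\R^n$ and $\bA\in L^\infty_{\rm loc}(\cU)$, we define the localized ground energy
\[
 \lambda_h(\bA,\cO;\cU)=\inf_\psi\frac{q_h[\bA,\cO](\psi)}{\|\psi\|^2_{L^2(\cO)}},
\]
where $\psi\ne0$ runs over the functions of $H^1(\cO)$ that vanish outside a compact subset of $\cU$. It is unchanged when the gradient of a $\sC^1$ function is added to $\bA$. For $\cU=\R^n$ it is the Neumann ground energy $\lambda_h(\bA,\cO)$.

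With a constant field $\bB$ we associate the linear potential $\bA_\bB(\bx)=\frac12\bB^\top\bx$, and we set $E(\bB,\cO)=\lambda_1(\bA_\bB,\cO)$, the index $1$ being the value of $h$. On a cone $\Pi$, scaling gives
\[
 \lambda_h(\bA_\bB,\Pi)=hE(\bB,\Pi),\qquad E(b\bB,\Pi)=bE(\bB,\Pi)\quad(b>0).
\]
In Sections \ref{sec:geo}--\ref{sec:low}, the constants $C$ depend only on the dimension and on the sets under consideration.

\section{State of the art}\label{sec:art}

\subsection{Without boundary, and regular domains}
Without boundary, Helffer and Mohamed \cite{HM96} placed the remainder between $-Ch^{5/4}$ and $Ch^{4/3}$. For Neumann conditions and a general non-vanishing field, the lower bound $-Ch^{5/4}$ is proved in \cite{HM01} for smooth planar domains and in \cite[Theorem 9.1.1]{FH} for smooth domains of $\R^3$. Shen \cite{Sh} obtained the remainder $O(h^{5/4})$ for $\sC^{1,1}$ domains in any dimension, within a study that also covers vanishing fields.

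Better estimates are known in special situations. For a constant field in a smooth domain of $\R^3$, Helffer and Morame \cite{HM04} proved that the remainder is $O(h^{4/3})$. Under generic assumptions, which hold for a ball, they showed that it is equivalent to $\gamma_0h^{4/3}$ with $\gamma_0>0$. Finer expansions under non-degeneracy assumptions are given in \cite{HR,AAHR}. To our knowledge, the lower bound in Theorem \ref{th:main} is new for general variable fields even when $\Omega$ is smooth.

\subsection{Singular domains}
The best general estimates known to us are those of the memoir \cite{BDP16}, which extends \cite{BDP13}. In dimension $3$ they compare with ours as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & \cite{BDP16}, both bounds & \cite{BDP16}, upper bound & Theorem \ref{th:main}\\
 & $\bA\in W^{2,\infty}$ & $\bA\in W^{3,\infty}$ & both bounds\\ \hline
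Polyhedral domains & $h^{5/4}$ & $h^{4/3}$ & $h^{4/3}$\\ \hline
Corner domains & $h^{11/10}$ & $h^{9/8}$ & $h^{6/5}$\\ \hline
\end{tabular}
\end{center}
In higher dimension, \cite{BDP16} gives an upper bound without rate and a lower bound with exponent $1+1/(3\cdot2^{\nu+1}-2)$. The integer $\nu$ is defined there through singular chains and plays the role of our depth. We borrow two ideas from these works: the use of several scales near conical points, and the sliding of quasimodes towards a singular point. Lemma \ref{lem:geo} is a geometric version of both.

\subsection{Dependence on the magnetic field}
On wedges, Popoff \cite{Po} proved that the ground energy is H\"older continuous in the field, and Lipschitz when it lies strictly below the energy of the faces. On lattices and on the whole space, Lipschitz continuity of spectral edges goes back to Bellissard \cite{Be} and Cornean \cite{Co}. The result closest to Proposition \ref{prop:lip} is due to Cornean and Purice \cite{CP}. It concerns integral operators on $\R^n$ perturbed by constant or slowly varying fields, and its proof averages localized gauge transforms so that a first order term cancels. We use the same principle, in the form of an exact identity for quadratic forms in which the boundary plays no role. That identity represents a potential as the connection form of a family of unit vectors, as in the theory of universal connections \cite{NR}. Our vectors are Gaussian coherent states.

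\section{Corner domains and their depth}\label{sec:geo}

\subsection{Domains and tangent cones}
A \emph{cone} is an open subset of $\R^n$, possibly empty, which is invariant under positive dilations and equal to the interior of its closure. A \emph{chart} of an open set $\cO$ at a point $\bx$, with cone $\Pi$, is a $\sC^{1,1}$ diffeomorphism $\rU$ from a neighborhood $\cU$ of $\bx$ onto a neighborhood of $0$ such that $\rU(\bx)=0$ and $\rU^{-1}(\Pi)=\cO\cap\cU$. The \emph{tangent cone} at $\bx$ is then $\Pi_\bx=\rd\rU(\bx)^{-1}\Pi$. It does not depend on the chart, because two cones related by a local diffeomorphism tangent to the identity at $0$ have the same closure. It is empty exactly when $\bx\notin\overline\cO$.

\begin{definition}\label{def:depth}
Let $\gP^0$ be the class of \emph{polyhedral} cones, whose boundary lies in a finite union of hyperplanes through $0$. For $\nu\ge0$ we proceed recursively.
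\begin{enumerate}
\item An open set has \emph{depth at most $\nu$ at $\bx$} if it has a chart at $\bx$ with cone in $\gP^\nu$.
\item A cone belongs to $\gP^{\nu+1}$ if it is invariant under the translations of some linear subspace $S$ and has depth at most $\nu$ at each point of $\R^n\setminus S$.
\end{enumerate}
The depth of a domain is the least $\nu$ such that (1) holds at every point.
\end{definition}

By induction, $\gP^\nu\subset\gP^{\nu+1}$, and a cone of $\gP^\nu$ has depth at most $\nu$ at every point.

The \emph{corner domains} of \cite{BDP13,BDP16} are the bounded domains with smooth charts whose cones are corner cones, that is, cones whose section by the unit sphere is a corner domain of the sphere. Such a domain is \emph{polyhedral} if its tangent cones are polyhedral, and then it has depth $0$.

Let $\Gamma$ be a corner cone of $\R^d$. If $d\le2$, then $\R^{n-d}\times\Gamma$ is polyhedral. If $d\ge3$, polar coordinates and the charts of the section of $\Gamma$ give charts of $\R^{n-d}\times\Gamma$ outside $\R^{n-d}\times\{0\}$, with cones $\R^{n-d+1}\times\Gamma'$ where $\Gamma'$ is a corner cone of $\R^{d-1}$. By induction on $d$, we get $\R^{n-d}\times\Gamma\in\gP^{d-2}$. Hence corner domains of $\R^n$ have depth at most $n-2$.

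\subsection{Comparison with tangent cones}
We write
\[
 (\cO,\bx)\near{r,\,\varepsilon}(\cO',\bx')
\]
if there is a $\sC^1$ map $\Phi:\cB(\bx,r)\to\R^n$ such that
\[
 \Phi(\bx)=\bx',\qquad|\rd\Phi-\Id|\le\varepsilon,\qquad\Phi^{-1}(\cO')=\cO\cap\cB(\bx,r).
\]
For $\varepsilon\le\frac12$, such a map is a diffeomorphism onto an open subset of $\cB(\bx',2r)$. Dilating both pairs by a factor $\rho$ multiplies $r$ by $\rho$ and leaves $\varepsilon$ unchanged.

Part (a) of the next lemma says that each small piece of $\cO$ resembles a piece of a nearby tangent cone. Part (b) says that each piece of a blow-up of $\cO$ can be found in $\cO$ itself.

\begin{lemma}\label{lem:geo}
Let $\cO$ have depth at most $\nu$ at each point of a compact set $K$. There exist $C,\eta_0>0$ such that the following holds for $\bx\in K$, $\eta\in(0,\eta_0]$ and $r=\eta^{\nu+1}$.
\begin{itemize}
\item[(a)] There exist $\bx_*$ and $\bx'$ with $|\bx_*-\bx|\le C\eta$ and $(\cO,\bx)\near{r,\,C\eta}(\Pi_{\bx_*},\bx')$.
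\item[(b)] For each $T\ge1$ there exists $\bx'$ with $|\bx'-\bx|\le C\eta$ and $(T\cO,T\bx)\near{r,\,C\eta}(\cO,\bx')$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\eta$ by a multiple, we see that the statement implies the same one with radius $Lr$, for any fixed $L$. We argue by induction on $\nu$, passing alternately through cones and general sets.

\emph{Step 1. Polyhedral cones, $\nu=0$.} Let $\cO=\Pi\in\gP^0$, so that $r=\eta$. Let $(\ell_i)$ be the finite family of unit linear forms defining the hyperplanes, taken with both signs. The cone $\Pi$ is the interior of a union of closed chambers of this arrangement. So whether a point belongs to $\Pi$ depends only on the signs ($+$, $0$ or $-$) of the $\ell_i$ at that point.

We use Hoffman's error bound \cite{Ho}. It gives a constant $C$, depending only on the $\ell_i$, with the following property: if a system $\ell_i(\cdot)\ge c_i$, $i\in I$, has a solution, and if $\ell_i(\bx)\ge c_i-r$ for all $i\in I$, then the system has a solution within distance $Cr$ of $\bx$.

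For (a), take $I=\{i:\ell_i(\bx)>-r\}$ and $c_i=0$. The origin solves the system, so there is a solution $\bx_*$ with $|\bx_*-\bx|\le Cr$. If $|\ell_i(\bx)|<r$, then $\ell_i(\bx_*)=0$. If $\ell_i(\bx)\ge r$, then $\ell_i(\bx_*)\ge0$ and $\ell_i>0$ on $\cB(\bx,r)$. For $\bp\in\cB(\bx,r)$, all signs are therefore constant on the segment $(\bx_*,\bp]$. Near $\bx_*$ the cone $\Pi$ coincides with $\bx_*+\Pi_{\bx_*}$. Hence $\bp\in\Pi$ if and only if $\bp-\bx_*\in\Pi_{\bx_*}$, and a translation proves (a).

For (b), take $I=\{i:\ell_i(T\bx)>-r\}$ and $c_i=\min(\ell_i(T\bx),r)$. The point $T\bx$ solves the system. We have $\ell_i(\bx)\ge c_i-r$: this is clear if $\ell_i(\bx)\ge0$, and otherwise $\ell_i(\bx)\ge\ell_i(T\bx)$. So there is a solution $\bx'$ with $|\bx'-\bx|\le Cr$. It satisfies $\ell_i(\bx')=\ell_i(T\bx)$ if $|\ell_i(T\bx)|<r$, and $\ell_i(\bx')\ge r$ if $\ell_i(T\bx)\ge r$. For $|\bp|<r$, the points $\bx'+\bp$ and $T\bx+\bp$ thus have the same signs. Since $T\Pi=\Pi$, a translation proves (b).

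\emph{Step 2. From cones of $\gP^\nu$ to sets of depth at most $\nu$.} After splitting $K$ into finitely many compact sets, we may assume that it lies in the domain of one chart $\rU$, with cone $\Pi\in\gP^\nu$. Let $L$ be a Lipschitz constant of $\rU$ near $K$. We apply the statement to $\Pi$, on the compact set $\rU(K)$ and with radius $Lr$.

For (a), it gives a point $\tilde\bx_*$ within $C\eta$ of $\rU(\bx)$ and a map $\Psi$. We set
\[
 \bx_*=\rU^{-1}(\tilde\bx_*),\qquad\Phi=\rd\rU(\bx_*)^{-1}\circ\Psi\circ\rU .
\]
The linear map $\rd\rU(\bx_*)^{-1}$ sends the tangent cone of $\Pi$ at $\tilde\bx_*$ onto that of $\cO$ at $\bx_*$. Since $\rd\rU$ is Lipschitz, $\rd\Phi=\Id+O(\eta)$ on $\cB(\bx,r)$.

For (b), it gives a map $\Psi$ on $\cB(T\rU(\bx),Lr)$ whose values lie within $C\eta$ of $\rU(\bx)$. We set
\[
 \Phi(\bp)=\rU^{-1}\big(\Psi(T\,\rU(\bp/T))\big),\qquad\bp\in\cB(T\bx,r).
\]
Its differential is $(\rd\rU(\bx)^{-1}+O(\eta))(\Id+O(\eta))(\rd\rU(\bx)+O(r))=\Id+O(\eta)$. Moreover $\Phi(\bp)\in\cO$ if and only if $\bp\in T\cO$, and $|\Phi(T\bx)-\bx|\le C\eta$.

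\emph{Step 3. From sets of depth at most $\nu$ to cones of $\gP^{\nu+1}$.} Let $\Pi\in\gP^{\nu+1}$, with subspace $S$. We must reach the radius $\eta^{\nu+2}$. By translation invariance we may assume $\bx\in S^\perp$. Put $\rho=|\bx|$, which is bounded, and $\hat\bx=\bx/\rho$ if $\rho>0$. The lemma holds with the index $\nu$ on the unit sphere of $S^\perp$.

For (a), if $\rho\le\eta$ we take $\bx_*=0$ and the identity map. If $\rho>\eta$, we apply (a) at $\hat\bx$ and dilate by $\rho$. The radius becomes $\rho\eta^{\nu+1}\ge\eta^{\nu+2}$, and the tangent cone is unchanged.

For (b), if $T\rho\le\eta$ we take $\bx'=T\bx$ and the identity map. Otherwise let $\rho'=\max(\rho,\eta)$ and $T'=T\rho/\rho'\ge1$. We apply (b) at $\hat\bx$ with the factor $T'$, which gives a point $\hat\bx'$, and we dilate by $\rho'$:
\[
 (\Pi,T\bx)\near{\rho'\eta^{\nu+1},\,C\eta}(\Pi,\rho'\hat\bx').
\]
Here $\rho'\eta^{\nu+1}\ge\eta^{\nu+2}$ and $|\rho'\hat\bx'-\bx|\le C\rho'\eta+\eta$. This completes the induction.
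\end{proof}

\begin{corollary}\label{cor:geo}
Let $\Omega$ be bounded and of depth at most $\nu$. There exist $C,\eta_0>0$ such that for all $\bx\in\overline\Omega$, $\bz\in\R^n$ and $\eta\in(0,\eta_0]$, there is a point $\bx'$ with
\[
 |\bx'-\bx|\le C\eta\quad\text{and}\quad(\Pi_\bx,\bz)\near{\eta^{\nu+1},\,C\eta}(\Omega,\bx').
\]
\end{corollary}

\begin{proof}
Let $\rU$ be a chart at $\bx$, composed with a linear map so that $\rd\rU(\bx)=\Id$. If $T$ is large enough, depending on $\bx$, $\bz$ and $\eta$, then $\bx_T=\rU^{-1}(\bz/T)$ lies within $\eta$ of $\bx$, and the map $\bp\mapsto T\,\rU^{-1}(\bp/T)$ shows that $(\Pi_\bx,\bz)\near{\eta^{\nu+1},\,\eta}(T\Omega,T\bx_T)$. We compose it with the map given by Lemma \ref{lem:geo}(b) at $\bx_T$, for the radius $2\eta^{\nu+1}$ and for $K$ a fixed compact neighborhood of $\overline\Omega$. The constants of that lemma do not depend on $T$.
\end{proof}

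\section{Continuity properties of the ground energy}\label{sec:cont}

\subsection{Perturbation of the potential}

\begin{proposition}\label{prop:lip}
Let $\cO,\cU$ be open subsets of $\R^n$ that intersect, and let $\bA\in L^\infty_{\rm loc}(\cU,\R^n)$. Let $f,g:\cU\to\R^m$ be Lipschitz maps and $\ba=\sum_{k=1}^mf_k\nabla g_k$. Then for all $h>0$,
\[
 \big|\lambda_h(\bA+\ba,\cO;\cU)-\lambda_h(\bA,\cO;\cU)\big|\le h\,\big\||\rd f|_2\big\|_{\infty}\,\big\||\rd g|_2\big\|_{\infty}.
\]
\end{proposition}

\begin{proof}
Let $s>0$ and $\chi(w)=(2\pi s)^{-m/4}\re^{-|w|^2/4s}$, so that $\chi^2$ is the centered Gaussian density on $\R^m$ with covariance $s\Id$. For $t\in\R^m$ we set
\[
 u_t(\bx)=\chi(w)\,\re^{if(\bx)\cdot w/h},\qquad\text{where } w=g(\bx)-t .
\]
Let $\psi\in H^1(\cO)$ vanish outside a compact subset of $\cU$. Since $u_t$ is locally Lipschitz, $u_t\psi$ has the same properties, and
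\[
 (-ih\nabla+\bA)(u_t\psi)=u_t\Big[(-ih\nabla+\bA+\ba)\psi+\psi\,\Big(\rd f+\frac{ih}{2s}\,\rd g\Big)^{\!\top}w\Big].
\]
For fixed $\bx$, we integrate the squared modulus over $t\in\R^m$. The cross term is odd in $w$, so its integral vanishes. We obtain the identity
\begin{equation}\label{eq:id}
 \int_{\R^m}q_h[\bA,\cO](u_t\psi)\,\rd t=q_h[\bA+\ba,\cO](\psi)+\int_\cO\Big(s|\rd f|_2^2+\frac{h^2}{4s}|\rd g|_2^2\Big)|\psi|^2\,\rd\bx .
\end{equation}
We also have $\int\|u_t\psi\|^2\,\rd t=\|\psi\|^2$. So the left side of \eqref{eq:id} is at least $\lambda_h(\bA,\cO;\cU)\|\psi\|^2$. Taking the infimum over $\psi$ and then over $s$ gives one inequality. The other follows on replacing $(\bA,f)$ by $(\bA+\ba,-f)$.
\end{proof}

A constant field can be written in suitable orthonormal coordinates as $\sum_j\beta_j\,\rd x_{2j-1}\wedge\rd x_{2j}$ with $\beta_j\ge0$. We denote $\sum_j\beta_j$ by $\Tr^+$ of the field. In dimension $3$ this is its length.

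\begin{corollary}\label{cor:lip}
For any non-empty open set $\cO$ and any constant fields $\bB,\bB'$,
\[
 |E(\bB,\cO)-E(\bB',\cO)|\le\Tr^+(\bB-\bB').
\]
In particular $E(\bB,\Pi)\le\Tr^+\bB$ for any non-empty cone $\Pi$.
\end{corollary}

\begin{proof}
In coordinates adapted to $\bB-\bB'$, take $f_j=\sqrt{\beta_j}\,x_{2j-1}$ and $g_j=\sqrt{\beta_j}\,x_{2j}$, and use gauge invariance. On a cone, $E(0,\Pi)=0$ by scaling.
\end{proof}

\subsection{Freezing of the field and change of variables}

\begin{lemma}\label{lem:freeze}
Assume \eqref{eq:hyp}. Let $\cU=\cB(\bx,r)$ intersect the open set $\cO$, and let $\bx_*\in\R^n$. Then
\[
 \big|\lambda_h(\bA,\cO;\cU)-\lambda_h(\bA_{\bB(\bx_*)},\cO;\cU)\big|\le Ch\,\|\bB\|\,(r+|\bx-\bx_*|),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Take $\bx$ as the origin and put $\bD=\bB-\bB(\bx_*)$. By the Poincar\'e formula, $\bA-\bA_{\bB(\bx_*)}$ differs by the gradient of a $\sC^1$ function from
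\[
 f(\bp)=\int_0^1t\,\bD(t\bp)^\top\bp\,\rd t .
\]
On $\cU$ we have $|\bD|\le C\|\bB\|(r+|\bx-\bx_*|)$ and $|\bp|\,|\nabla\bD|\le Cr\|\bB\|$. So the Lipschitz constant of $f$ on $\cU$ is at most $C\|\bB\|(r+|\bx-\bx_*|)$. We apply Proposition \ref{prop:lip} with $g(\bp)=\bp$.
\end{proof}

\begin{lemma}\label{lem:chg}
Assume that $(\cO,\bx)\near{r,\,\varepsilon}(\cO',\bx')$ with $\varepsilon\le\frac12$. For any constant field $\bB$,
\[
 \lambda_h(\bA_\bB,\cO';\cB(\bx',2r))\le(1+C\varepsilon)\Big(\lambda_h(\bA_\bB,\cO;\cB(\bx,r))+Ch\varepsilon|\bB|\Big),
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the corresponding map and $\widetilde\bA=\rd\Phi^\top(\bA_\bB\circ\Phi)$. If $\psi=\psi'\circ\Phi$, then
\[
 (-ih\nabla+\widetilde\bA)\psi=\rd\Phi^\top\big((-ih\nabla+\bA_\bB)\psi'\big)\circ\Phi .
\]
Since $|\rd\Phi-\Id|\le\varepsilon$, the left side of the claimed inequality is at most $(1+C\varepsilon)\lambda_h(\widetilde\bA,\cO;\cB(\bx,r))$. Write $\Phi(\bp)=\bp+v(\bp)$. Since $\bA_\bB$ is linear,
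\[
 \widetilde\bA-\bA_\bB=\rd\Phi^\top(\bA_\bB\circ v)+\rd v^\top\bA_\bB .
\]
We apply Proposition \ref{prop:lip} twice, with $(f,g)=(\bA_\bB\circ v,\Phi)$ and with $(f,g)=(\bA_\bB,v)$. Each application costs at most $Ch\varepsilon|\bB|$.
\end{proof}

\section{Upper bound for the first eigenvalue}\label{sec:up}

\begin{theorem}\label{th:up}
Under the assumptions of Theorem \ref{th:main}, for $h<h_0(\Omega)$,
\[
 \lambda_h(\bA,\Omega)\le h\sE(\bB,\Omega)+C(1+\|\bB\|)\,h^{1+\frac1{2\nu+3}}.
\]
\end{theorem}

\begin{proof}
Let $\eta=h^{1/(2\nu+3)}$ and $r=\eta^{\nu+1}$, so that $h^2r^{-2}=h\eta$. Fix $\bx\in\overline\Omega$. Lemma \ref{lem:IMS} on the cone $\Pi_\bx$, with the constant radius $r$, gives
\[
 \inf_{\bz\in\Pi_\bx}\lambda_h(\bA_{\bB(\bx)},\Pi_\bx;\cB(\bz,r))\le h\Lambda(\bx)+Ch\eta .
\]
For $\bz\in\Pi_\bx$, let $\bx'$ be the point given by Corollary \ref{cor:geo}. Lemmas \ref{lem:freeze} and \ref{lem:chg} yield
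\begin{align*}
 \lambda_h(\bA,\Omega)&\le\lambda_h(\bA,\Omega;\cB(\bx',2r))\\
 &\le\lambda_h(\bA_{\bB(\bx)},\Omega;\cB(\bx',2r))+Ch\eta\|\bB\|\\
 &\le(1+C\eta)\,\lambda_h(\bA_{\bB(\bx)},\Pi_\bx;\cB(\bz,r))+Ch\eta\|\bB\| .
\end{align*}
We take the infimum over $\bz$ and use the bound $\Lambda(\bx)\le C\|\bB\|$ of Corollary \ref{cor:lip}. This gives $\lambda_h(\bA,\Omega)\le h\Lambda(\bx)+C(1+\|\bB\|)h\eta$. The constants do not depend on $\bx$, and the theorem follows.
\end{proof}

\section{Lower bound for the first eigenvalue}\label{sec:low}

\begin{theorem}\label{th:low}
Under the assumptions of Theorem \ref{th:main}, for $h<h_0(\Omega)$,
\[
 \lambda_h(\bA,\Omega)\ge h\sE(\bB,\Omega)-C(1+\|\bB\|)\,h^{1+\frac1{2\nu+3}}.
\]
\end{theorem}

We start with a local estimate, which is used again in Section \ref{sec:opt}.

\begin{proposition}\label{prop:loc}
Under the same assumptions, there exist $C,\eta_0>0$ with the following property. For each $\bx\in\Omega$ and $\eta\in(0,\eta_0]$, there is $\bx_*\in\overline\Omega$ with $|\bx_*-\bx|\le C\eta$ such that for all $h>0$,
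\[
 \lambda_h(\bA,\Omega;\cB(\bx,\eta^{\nu+1}))\ge h\Lambda(\bx_*)-Ch\eta\|\bB\| .
\]
\end{proposition}

\begin{proof}
Take $\bx_*$ from Lemma \ref{lem:geo}(a). The cone $\Pi_{\bx_*}$ contains the image of $\bx$, so $\bx_*\in\overline\Omega$. By Lemma \ref{lem:chg},
\[
 h\Lambda(\bx_*)\le(1+C\eta)\Big(\lambda_h(\bA_{\bB(\bx_*)},\Omega;\cB(\bx,\eta^{\nu+1}))+Ch\eta\|\bB\|\Big).
\]
We conclude with Lemma \ref{lem:freeze} and the bound $\Lambda(\bx_*)\le C\|\bB\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
Proposition \ref{prop:loc} and Lemma \ref{lem:IMS}, with the constant radius $\eta^{\nu+1}$, give
\[
 \lambda_h(\bA,\Omega)\ge h\sE(\bB,\Omega)-Ch\eta\|\bB\|-Ch^2\eta^{-2\nu-2}.
\]
We choose $\eta=h^{1/(2\nu+3)}$.
\end{proof}

Theorems \ref{th:up} and \ref{th:low} together prove Theorem \ref{th:main}.

\section{Optimality of the remainders}\label{sec:opt}

In this section the constants may depend on the field. The potentials are defined near $\overline\Omega$, and a cut-off farther away makes them satisfy \eqref{eq:hyp}.

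\subsection{Model problems}\label{ss:model}
We use the following classical facts; see \cite[Chapters 3 and 6]{FH} and \cite{HM01,HM02}.

Let $\mu(\xi)$ be the first Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$, and let $u_\xi$ be the positive normalized eigenfunction. The map $\xi\mapsto u_\xi$ is smooth with values in the Schwartz space. The function $\mu$ has a unique minimum $\Theta_0\simeq0.59$, at a point $\xi_0$, and $\gamma:=\sqrt{\mu''(\xi_0)/2}$ is positive. Moreover
\begin{equation}\label{eq:mom}
 \int_0^\infty(t-\xi_0)u_{\xi_0}^2\,\rd t=0,\qquad\int_0^\infty(t-\xi_0)^2u_{\xi_0}^2\,\rd t=\frac{\Theta_0}2 .
\end{equation}

For a unit field, the ground energy is $1$ in the plane and $\Theta_0$ in a half-plane. In a half-space of $\R^3$ it is $\sigma(\theta)$, where $\theta\in[0,\frac\pi2]$ is the angle between the field and the boundary. The function $\sigma$ is continuous and increasing, and
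\begin{equation}\label{eq:sigma}
 \sigma(\theta)=\Theta_0+\gamma\theta+o(\theta)\quad\text{as }\theta\to0 .
\end{equation}
In particular $\sigma(\theta)\ge\Theta_0+c\sin\theta$ on $[0,\frac\pi2]$ for some $c>0$.

We also use \emph{slicing}. Suppose that the non-empty sections of a cone by the planes parallel to a coordinate plane are whole planes, or that they are half-planes. Let $b$ be the component of the field in that plane. Dropping the other derivatives from the quadratic form shows that the ground energy is at least $|b|$ in the first case and $\Theta_0|b|$ in the second.

\subsection{A negative remainder in the cube}
We prove Theorem \ref{th:opt}(a) in $\Omega=(-\frac12,\frac12)\times(0,1)^2$. Along the edge $x_2=x_3=0$, our field is tangent to one face and normal to the other. It tilts as $x_2$ increases, and its intensity decreases so as to compensate almost exactly for the tilt. The resulting effective operator is of Pauli type. It would be non-negative on a whole line, but the Neumann condition at the edge makes it negative.

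\subsubsection{A one-dimensional form}
Let $P(s)=\frac12s^2-1$ and
\[
 I_k(w)=\int_0^\infty\big(w'^2+\gamma^2P^2w^2-k\,s\,w^2\big)\,\rd s .
\]
Since $P'(s)=s$, an integration by parts gives, for real and rapidly decreasing $w$,
\[
 I_\gamma(w)=\|w'+\gamma Pw\|^2-\gamma\,w(0)^2 .
\]
This equals $-\gamma$ for $w(s)=\exp(-\gamma\int_0^sP)$. By truncation and continuity, we can fix $k\in(0,\gamma)$ and a real $w\in\sC_0^\infty([0,\infty))$ with $\|w\|=1$ and $I_k(w)<0$. We set $\kappa=k/\Theta_0$.

\subsubsection{The field and its local energies}
Let $\beta_0$ be smooth and non-negative on $[0,1]$, with $\beta_0(x_2)=x_2$ near $0$ and $\beta_0(1)=0$. Let $\beta=\epsilon\beta_0$ with $\epsilon>0$. Let $G(x_1,x_3)\ge0$ be smooth, equal to $0$ if $|x_1|,|x_3|\le\frac14$, and equal to $1$ if $|x_1|=\frac12$ or $x_3=1$. We take $\bA=(a,0,0)$ with
\[
 a=(1-\kappa\beta(x_2))\,x_3-\int_0^{x_2}\beta(s)\,\rd s+N\int_0^{x_3}G(x_1,t)\,\rd t,
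\]
so that
\[
 \bB=(0,B_2,B_3)=\big(0,\ 1-\kappa\beta+NG,\ \beta+\kappa\beta'x_3\big).
\]
We fix $\epsilon$ so small that $1-\kappa\beta\ge\Theta_0$, and that $\sigma(\theta)\ge\Theta_0+k\sin\theta$ whenever $\sin\theta\le2\max\beta$. This is possible by \eqref{eq:sigma}, because $k<\gamma$. We fix $N\ge1/e_0$, where $e_0$ is given by Lemma \ref{lem:pos}. Then $B_2\ge\Theta_0>\frac12$ on $\overline\Omega$.

We check that $\Lambda\ge\Theta_0$ on $\overline\Omega$. If $|x_1|=\frac12$ or $x_3=1$, then $\Lambda\ge e_0N\ge1$. The remaining points are of three kinds.
\begin{enumerate}
\item If $x_3>0$, slicing by the planes $x_2=\text{const}$ gives $\Lambda\ge B_2\ge\Theta_0$.
\item If $x_3=0$ and $x_2\in\{0,1\}$, the slices are half-planes and $\beta=0$. So $\Lambda\ge\Theta_0B_2\ge\Theta_0$.
\item If $x_3=0$ and $0<x_2<1$, the tangent cone is a half-space and $|\bB|\sin\theta=\beta$. So
\[
 \Lambda=|\bB|\sigma(\theta)\ge\Theta_0|\bB|+k\beta\ge\Theta_0(1-\kappa\beta)+k\beta=\Theta_0 .
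\]
\end{enumerate}
Hence $\sE(\bB,\Omega)\ge\Theta_0$.

\subsubsection{Construction and estimation of the quasimode}
We set
\[
 \tau=\epsilon^{1/3}h^{1/6},\qquad x_2=(h/\epsilon)^{1/3}s,\qquad x_3=h^{1/2}t,\qquad\xi(s)=\xi_0+\tau P(s).
\]
Let $\chi\in\sC_0^\infty(-\frac14,\frac14)$ be real and equal to $1$ near $0$. Our quasimode, of Born--Oppenheimer type as in \cite{HM04}, is
\[
 \psi_h=\chi(x_1)\chi(x_3)\,\re^{-i(\xi_0-\tau)x_1/\sqrt h}\,v(s,t),\qquad v(s,t)=w(s)\,u_{\xi(s)}(t).
\]
For small $h$, we have $a=x_3-\epsilon\kappa x_2x_3-\frac12\epsilon x_2^2$ on its support, that is,
\[
 h^{-1/2}a-(\xi_0-\tau)=t-\xi(s)-\tau^2\kappa st .
\]
The function $v$ is real and normalized in $L^2(\R_+^2)$, and it decreases rapidly in $t$. The cut-offs therefore change the Rayleigh quotient by $O(h^2)$, and
\[
 \frac{q_h[\bA,\Omega](\psi_h)}{h\|\psi_h\|^2}=\int_{\R_+^2}\Big(\tau^2|\partial_sv|^2+|\partial_tv|^2+(t-\xi(s)-\tau^2\kappa st)^2v^2\Big)\,\rd s\,\rd t+O(h).
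\]
We integrate first in $t$. Uniformly for $s\in\supp w$,
\begin{align*}
 \int|\partial_sv|^2\,\rd t&=w'^2+O(\tau^2),\\
 \int\big(|\partial_tv|^2+(t-\xi(s))^2v^2\big)\,\rd t&=\mu(\xi(s))\,w^2=(\Theta_0+\tau^2\gamma^2P^2)\,w^2+O(\tau^3),\\
 2\int t\,(t-\xi(s))\,v^2\,\rd t&=\Theta_0w^2+O(\tau),
\end{align*}
where the last line follows from \eqref{eq:mom}. Since $\kappa\Theta_0=k$, we obtain
\[
 \lambda_h(\bA,\Omega)\le h\big(\Theta_0+\tau^2I_k(w)+O(\tau^3)\big)\le h\sE(\bB,\Omega)+\epsilon^{2/3}I_k(w)\,h^{4/3}+O(h^{3/2}).
\]
As $I_k(w)<0$, Theorem \ref{th:opt}(a) is proved.

\subsection{A large remainder at conical points}
We prove Theorem \ref{th:opt}(b). We first establish a weighted lower bound in a fixed domain $\Omega_1$. We then compress $\Omega_1$ in one direction of the kernel of the field, which lets the kinetic energy absorb the negative terms of that bound.

\subsubsection{The domain}
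Let $n=\nu+2$ and $\bx=(y,z)$ with $y=(y_0,\dots,y_\nu)$. We set
\[
 \rho_j=(y_j^2+\dots+y_\nu^2)^{1/2},\qquad\phi(y)=\rho_0+\sum_{j=1}^{\nu-1}(\rho_j-y_j)\ \ge\rho_0,
\]
\[
 \Omega_1=\big\{y\in(-1,1)^{\nu+1},\ -1<z<\phi(y)\big\}.
\]
For $M\ge1$, let $\Omega_M$ be the image of $\Omega_1$ under $y_\nu\mapsto y_\nu/M$. When $\nu=1$, the domain $\Omega_M$ is a box whose top is a conical funnel.

These sets are corner domains. To see this, let $\Gamma_k=\{z<\rho_k+\dots+\rho_{\nu-1}\}$, in the variables $(y_k,\dots,y_\nu,z)$, for $k<\nu$. Let $\Gamma_\nu=\{z<0\}$, in the variable $z$ alone. At a point of the graph of $\phi$, let $k$ be the least index with $\rho_k=0$, or $k=\nu$ if $\rho_{\nu-1}\ne0$. Subtracting from $z$ the terms of $\phi$ that are smooth near this point gives a smooth chart whose cone is a product of $\Gamma_k$, lines and half-lines. The same substitution applies at any non-zero point of the closure of such a product. The new variables that define the local model are homogeneous of degree one and vanish at that point, so they restrict to independent coordinates on the sphere. By induction on the dimension, these products are corner cones. In particular $\Omega_M$ has depth at most $\nu$.

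Since $\phi$ is Lipschitz and homogeneous, $\Omega_1$ is star-shaped with respect to a small ball centered at $(0,-\frac12)$. So Lemma \ref{lem:pos} applies to it.

Where $\rho_{\nu-1}>0$, we define
\[
 t_j=\rho_j/\rho_{j-1}\in[0,1]\quad(1\le j\le\nu),\qquad W=\rho_0+t_1+\dots+t_\nu .
\]
Elsewhere we set $W=0$. The function $W$ is bounded on $\Omega_1$. With $\nabla'=(\partial_{y_1},\dots,\partial_{y_\nu})$, we claim that
\begin{equation}\label{eq:grad}
 t_1+\dots+t_\nu\le C|\nabla'\phi| .
\end{equation}
Indeed, we have
\begin{equation}\label{eq:dphi}
 \partial_{y_\nu}\phi=y_\nu\sum_{i<\nu}\rho_i^{-1},\qquad\partial_{y_j}\phi=y_j\sum_{i\le j}\rho_i^{-1}-1\quad(1\le j<\nu).
\end{equation}
Thus $t_\nu\le|\partial_{y_\nu}\phi|$. Let $1\le j<\nu$. If $y_j\le0$, then $|\partial_{y_j}\phi|\ge1\ge t_j$. If $y_j>0$, then $y_j\ge\rho_j(1-t_{j+1})$, and so
\[
 \partial_{y_j}\phi\ge(1+t_j)(1-t_{j+1})-1\ge t_j-2t_{j+1}.
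\]
A downward induction on $j$ gives \eqref{eq:grad}.

\subsubsection{The field}
We take $\bB=b\,\rd y_0\wedge\rd z$ with
\[
 b=1+z+N(y_0^2+z^2),\qquad N\ge\max(1,64/e_0),
\]
so that $b\ge\frac34>\Theta_0$. The potential $\bA$ has only a $z$-component, equal to the primitive of $b$ in $y_0$ that vanishes at $y_0=0$.

The local energy $\Lambda$ of $\Omega_1$ satisfies
\begin{equation}\label{eq:outer}
 \Lambda(\bx)\ge\tfrac34\qquad\text{for }\bx\in\overline\Omega_1,\ |\bx|\ge\tfrac14 .
\end{equation}
If $|(y_0,z)|\ge\frac18$, this follows from $\Lambda\ge e_0b\ge e_0N/64$. Otherwise $|y|>\frac18>z$, so $\bx$ is not on the graph of $\phi$. The tangent cone is then invariant under translations in $(y_0,z)$, and slicing gives $\Lambda\ge b$.

Consider now the half-space under a linear function of $y$ with gradient $\nabla\phi(y)$. After a rotation in $(y_1,\dots,y_\nu)$, it is the product of a half-space of $\R^3$ with $\R^{\nu-1}$. Its ground energy for the constant field $\bB(\bx)$ is therefore
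\begin{equation}\label{eq:half}
 b(\bx)\,\sigma(\theta),\qquad\text{where}\quad\sin\theta=|\nabla'\phi(y)|\,\big(1+|\nabla\phi(y)|^2\big)^{-1/2}.
\end{equation}
Take the points of the graph with $y_j=\delta^{j+1}$ and let $\delta\to0$. Then $b\to1$, and $\nabla'\phi\to0$ by \eqref{eq:dphi}. Passing to $\Omega_M$ only multiplies $\partial_{y_\nu}\phi$ by $M$. Hence, for every $M$,
\begin{equation}\label{eq:EM}
 \sE(\bB,\Omega_M)\le\Theta_0 .
\end{equation}

\subsubsection{Local control of the energy}
We introduce the weights
\[
 d=(\rho_{\nu-1}^2+h)^{1/2},\qquad\omega=(h/d^2)^{1/3}\in(0,1],\qquad r=\omega d=(hd)^{1/3}.
\]
The function $r$ is $1$-Lipschitz and $h^2r^{-2}=h\omega$. On $\Omega_1$ we have $r\le Ch^{1/3}$ and $r\le C\omega$.

\begin{lemma}\label{lem:weight}
There exist $c_1,C_1>0$ such that for small $h$ and all $\psi\in H^1(\Omega_1)$,
\[
 q_h[\bA,\Omega_1](\psi)\ge h\int_{\Omega_1}(\Theta_0+c_1W-C_1\omega)\,|\psi|^2\,\rd\bx .
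\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:IMS}, it suffices to prove that for all $\bx\in\Omega_1$,
\begin{equation}\label{eq:ball}
 \lambda_h\big(\bA,\Omega_1;\cB(\bx,r(\bx))\big)\ge h\big(\Theta_0+c_1W(\bx)-C\omega(\bx)\big).
\end{equation}
We choose $c_1$ so small that $\Theta_0+c_1\sup_{\Omega_1}W<\frac34$; it may be decreased below.

If $|\bx|\ge\frac12$, we use Proposition \ref{prop:loc} with $\eta=r(\bx)^{1/(\nu+1)}$, together with \eqref{eq:outer}. The left side of \eqref{eq:ball} is then at least $h(\frac34-o(1))$, uniformly in $\bx$.

If $\omega(\bx)\ge\omega_0$ for a fixed $\omega_0>0$, then \eqref{eq:ball} holds because its right side is negative for large $C$.

There remains the case $|\bx|<\frac12$ and $\omega(\bx)<\omega_0$, with $\omega_0\le\frac14$ small. The ball then avoids the lateral and bottom faces. On it we have $\rho_{\nu-1}\ge d(\bx)/4$, and hence $|\nabla^2\phi|\le C/d(\bx)$. With $\bx=(y,z)$, the map
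\[
 (\tilde y,\tilde z)\mapsto\big(\tilde y,\ \tilde z-\phi(\tilde y)+\nabla\phi(y)\cdot\tilde y\big)
\]
has differential $\Id+O(\omega(\bx))$ on the ball, and it transforms $\Omega_1$ there into the half-space of \eqref{eq:half}. By Lemmas \ref{lem:freeze} and \ref{lem:chg}, the left side of \eqref{eq:ball} is at least $h(b(\bx)\sigma(\theta)-C\omega(\bx))$. By \eqref{eq:grad} and the boundedness of $\nabla\phi$, we have $\sigma(\theta)\ge\Theta_0+c(t_1+\dots+t_\nu)$.

If the ball meets the graph of $\phi$, then $z\ge\phi(y)-Cr\ge\rho_0-C\omega$. So $b(\bx)\ge1+\rho_0-C\omega$, and \eqref{eq:ball} follows. If it does not, the ball lies in $\Omega_1$. Lemma \ref{lem:freeze} and slicing then give the lower bound $h(b(\bx)-C\omega)\ge h(\frac34-C\omega)$, and \eqref{eq:ball} follows again.
\end{proof}

\subsubsection{Absorption of the negative term}

\begin{lemma}\label{lem:absorb}
Let $L\ge1$. For $h$ small enough and all $\psi\in H^1(\Omega_1)$,
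\[
 \int_{\Omega_1}\omega|\psi|^2\le6L^{-2/3}\int_{\Omega_1}W|\psi|^2+4L^3h\,\|\partial_{y_\nu}\psi\|^2 .
\]
\end{lemma}

\begin{proof}
We fix all variables except $s=y_\nu$ and treat $s>0$; the case $s<0$ is symmetric. Since $\phi$ increases with $s$, the corresponding section of $\Omega_1$ is empty or is an interval $(s_0,1)$. Put
\[
 p=(y_{\nu-1}^2+h)^{1/2},\qquad\ell=(hp)^{1/3}.
\]
Then $d^2=p^2+s^2$, $\sqrt h\le\ell\le p$, $\omega\le\ell/p$ and $W\ge t_\nu\ge s/d$. For $s\ge L\ell$ we deduce
\[
 \frac\omega W\le\frac{(hd)^{1/3}}s\le\frac\ell s+\Big(\frac\ell s\Big)^{2/3}\le2L^{-2/3},\qquad W\ge\frac\ell{2p}.
\]
The first estimate settles the region $s\ge L\ell$.

Suppose that $J=(s_0,L\ell)$ is not empty. Since $\ell\le Ch^{1/3}$, the interval $J'=(L\ell,(L+L^2)\ell)$ lies in the section when $h$ is small. For $s\in J$ and $s'\in J'$,
\[
 |\psi(s)|^2\le2|\psi(s')|^2+4L^2\ell\int_{s_0}^1|\partial_s\psi|^2 .
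\]
We average over $s'\in J'$, integrate over $s\in J$, and multiply by $\ell/p$. As $\ell^3/p=h$, we get
\[
 \int_J\omega|\psi|^2\le\frac4L\int_{J'}W|\psi|^2+4L^3h\int_{s_0}^1|\partial_s\psi|^2 .
\]
Adding the two regions and integrating in the other variables proves the lemma.
\end{proof}

\subsubsection{Conclusion}
Choose $L\ge1$ with $6L^{-2/3}(C_1+1)\le c_1/2$, and define $M$ by $M^2=1+4L^3(C_1+1)$. The potential does not depend on $y_\nu$ and has no component in that direction. So, after the change of variable $y_\nu\mapsto My_\nu$, the Rayleigh quotient on $\Omega_M$ becomes that of the form
\[
 q_h[\bA,\Omega_1](\psi)+(M^2-1)h^2\|\partial_{y_\nu}\psi\|^2
\]
on $\Omega_1$. By Lemmas \ref{lem:weight} and \ref{lem:absorb}, this form is at least
\[
 h\int_{\Omega_1}\Big(\Theta_0+\frac{c_1}2W+\omega\Big)|\psi|^2\,\rd\bx .
\]
Let $\eta=h^{1/(2\nu+3)}\le1$. At a point where $W<\eta$, we have $\rho_{\nu-1}=\rho_0t_1\cdots t_{\nu-1}\le\eta^\nu$. Then $d^2\le2\eta^{2\nu}$ and $\omega\ge\eta/2$. Thus $\frac{c_1}2W+\omega\ge c\eta$ almost everywhere, and \eqref{eq:EM} gives
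\[
 \lambda_h(\bA,\Omega_M)\ge h\Theta_0+c\,h\eta\ge h\sE(\bB,\Omega_M)+c\,h^{1+\frac1{2\nu+3}} .
\]
In view of Theorem \ref{th:main}, the depth of $\Omega_M$ is exactly $\nu$. Theorem \ref{th:opt}(b) is proved.

\appendix
\section{Technical lemmas}

\subsection{IMS localization with a variable radius}

\begin{lemma}\label{lem:IMS}
Let $\cO$ be open and let $r:\R^n\to(0,\infty)$ be $1$-Lipschitz. Let $m$ be a bounded measurable function on $\cO$ such that $\lambda_h(\bA,\cO;\cB(\bx,r(\bx)))\ge m(\bx)$ for all $\bx\in\cO$. Then, for $\psi\in H^1(\cO)$ with bounded support,
\[
 q_h[\bA,\cO](\psi)\ge\int_\cO\big(m-Ch^2r^{-2}\big)|\psi|^2\,\rd\bx ,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint balls $\cB(\bx_j,r_j/32)$ with $r_j=r(\bx_j)$. Since $r$ is $1$-Lipschitz, the balls $\cB(\bx_j,r_j/8)$ cover $\R^n$, and $\frac34r_j\le r\le\frac54r_j$ on $\cB(\bx_j,r_j/4)$. By comparison of volumes, the latter balls form a locally finite family of bounded overlap. Hence there are real functions $\chi_j\in\sC_0^\infty(\cB(\bx_j,r_j/4))$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le Cr^{-2}$.

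For each $\bx\in\supp\chi_j$ we have $\supp\chi_j\subset\cB(\bx,r(\bx))$. Therefore
\[
 q_h[\bA,\cO](\chi_j\psi)\ge\Big(\sup_{\cO\cap\supp\chi_j}m\Big)\|\chi_j\psi\|^2\ge\int_\cO m\,\chi_j^2|\psi|^2 .
\]
We sum over $j$ and use the IMS formula
\[
 \sum_jq_h[\bA,\cO](\chi_j\psi)=q_h[\bA,\cO](\psi)+h^2\sum_j\|\psi\nabla\chi_j\|^2 .\qedhere
\]
\end{proof}

\subsection{Positivity of the local energies}
The following statement is a special case of known results, see \cite{BDP16,Sh}. We give a short proof.

\begin{lemma}\label{lem:pos}
Let $\Omega$ be a corner domain which is star-shaped with respect to a ball. There exists $e_0>0$ such that $E(\bB,\Pi_\bx)\ge e_0|\bB|$ for all $\bx\in\overline\Omega$ and all constant fields $\bB$.
\end{lemma}

\begin{proof}
We may assume that $|\bB|=1$ and that the ball is centered at $0$. The first Neumann eigenvalue of the unit cube is positive, because $(-i\nabla+\bA_\bB)\psi=0$ implies $\bB\psi=0$. It is continuous in $\bB$ by Corollary \ref{cor:lip}, so it has a positive lower bound over all unit fields.

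Let $\delta=L\sqrt h$ with $L$ fixed and large. By star-shapedness, the cubes of the grid $\sqrt h\,\mathbb Z^n$ that meet $(1-\delta)\Omega$ lie in $\Omega$. By scaling,
\[
 \|\psi\|^2_{L^2((1-\delta)\Omega)}\le Ch^{-1}q_h[\bA_\bB,\Omega](\psi).
\]
For $u=|\psi|$, integration along rays and the diamagnetic inequality give
\[
 \|u-u((1-\delta)\,\cdot)\|^2_{L^2(\Omega)}\le C\delta^2\|\nabla u\|^2\le Ch^{-1}q_h[\bA_\bB,\Omega](\psi).
\]
Hence $\lambda_h(\bA_\bB,\Omega)\ge e_0h$ for small $h$, with $e_0>0$ independent of $\bB$. Letting $h\to0$ in Theorem \ref{th:up} gives $\sE(\bB,\Omega)\ge e_0$.
\end{proof}

\end{document}
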